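\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{strat}{Strategy}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\CG{{\mathcal G}}
\def\fp{{\mathfrak p}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sI}{\mathsf I}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Totally-Decomposable Genera of Definite Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every genus of positive definite lattices of dimension at least $14$, over any totally real number field, contains an indecomposable lattice. Over $\ZZ$ this fails in each dimension from $2$ to $13$. The proof has two parts. First we reduce to square free genera and use the Minkowski--Siegel mass formula to bound the average number of orthogonal summands by volumes on $p$-adic Grassmannians. This leaves twenty genera over $\ZZ$, and in the second part we construct an indecomposable lattice in each of them.
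\end{abstract}

\maketitle

\section{Introduction}

A positive definite lattice is, in a unique way, an orthogonal sum of indecomposable lattices. The problem of deciding which invariants an indecomposable lattice can have goes back to Erd\H{o}s and Ko \cite{ek}. Kneser \cite{kn} determined the indecomposable lattices of small dimension and determinant. His list shows that there is no unimodular one in dimension $13$. O'Meara \cite{om75} constructed indecomposable $\ZZ$-lattices of prescribed dimension and determinant, in particular for every determinant in every dimension $\geq 14$.

Here we prescribe all local invariants, that is, the genus. A lattice whose only isometries are $\pm1$ is indecomposable. Hence Biermann's work \cite{bi} gives, in each fixed dimension $\geq 3$, an indecomposable lattice in all but finitely many primitive genera over $\ZZ$, and Bannai's work \cite{ba} covers unimodular genera of large dimension. Brandhorst, Sonel and Veniani \cite{bsv} enumerated the genera in which every lattice splits off the particular summand $\langle 1\rangle$. These have dimension at most $13$. To our knowledge, no bound on the dimension was known for genera in which every lattice splits in some way. We determine the exact bound.

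\begin{thm}\label{main}
Let $F$ be a totally real number field.
\begin{itemize}
\item[(a)] Every genus of totally positive definite lattices of dimension $n\geq14$ over $F$ contains an indecomposable lattice.
\item[(b)] For $F=\QQ$ and each $n$ with $2\leq n\leq 13$ there is a genus of dimension $n$ containing no indecomposable lattice.
\end{itemize}
\end{thm}

We do not classify the exceptional genera of dimension $\leq13$, and we do not claim that $14$ is optimal for an individual field $F\neq\QQ$. The proof is organized as follows.

\begin{strat}\
\begin{itemize}
\item[Step 1:] We reduce to square free genera, and over $\ZZ$ to strongly square free genera (section 2.3).
\item[Step 2:] We bound the average number of orthogonal summands of given dimension in a genus by a product of local volumes (section 3).
\item[Step 3:] We show that the relevant averages add up to less than $1$, apart from a few small determinants over $\ZZ$ (sections 4 and 5).
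\item[Step 4:] We exhibit an indecomposable lattice in each remaining genus (section 6).
\end{itemize}
\end{strat}

Step 1 uses Watson's transformation \cite{wa} and partial duals. Turkalj \cite{tu} combines the same reduction with a comparison of masses for totally-reflective genera, and we use his terminology.

\section{Background}

\subsection{Integral lattices}
Let $F$ be totally real, of degree $g$ and discriminant $D$. A \emph{lattice} $L$ is a finitely generated module over the ring of integers of $F$ which spans a totally positive definite space $V$, of dimension $n$ and with bilinear form $(\,,\,)$. The \emph{norm} of $x$ is $(x,x)$. We write $L^\#$ for the dual lattice and ${}^\alpha L$ for $L$ with its form multiplied by $\alpha$. The genus $\CG(L)$ consists of the classes of lattices on $V$ that are locally isometric to $L$. General references are \cite{om} and \cite{cs}.

For a finite prime $\fp$, let $q$ be its norm and $\pi$ a uniformizer. We call $L$ \emph{square free} if for all $\fp$
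\[
L_\fp=M_0\perp{}^{\pi}M_1,\qquad M_0,M_1\text{ unimodular}.
\]
We then put $r=r_\fp=\dim M_0$ and $s=s_\fp=\dim M_1$, and call $\fp$ \emph{regular} if $q$ is odd and $rs=0$. A square free $\ZZ$-lattice is \emph{strongly square free} if $s_p\leq r_p$ for all $p$.

\subsection{The mass formula}
The \emph{mass} of $L$, or of its genus, is
\[
\m(L)=\sum_{M\in\CG(L)}\frac1{|O(M)|}.
\]

A nondegenerate quadratic space over a completion $F_v$ carries a canonical Haar measure. It gives the unit box on any basis the volume $|\det B|_v^{1/2}$, where $B$ is the Gram matrix of that basis. Apply this to $\Lambda^2V_v$, which is the Lie algebra of $\SO(V_v)$ by
\[
(x\wedge y)z=(x,z)y-(y,z)x.
\]
We obtain a Haar measure $\mu_v$ on $\SO(V_v)$ that does not change when $V_v$ is scaled. At a real place the total volume is
\[
\omega_n=A_2A_3\cdots A_n,\qquad A_j=\frac{2\pi^{j/2}}{\Gamma(j/2)}.
\]
By the product formula, $D^{-n(n-1)/4}\prod_v\mu_v$ is the Tamagawa measure. The mass formula, which says that $\SO(V)$ has Tamagawa number $2$, therefore takes the following form.

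\begin{prop}[cf. \cite{si}, \cite{we}]\label{mass}
For $n\geq2$,
\[
\m(L)=D^{n(n-1)/4}\,\omega_n^{-g}\prod_\fp\mu_\fp(\SO(L_\fp))^{-1},
\]
where the primes are ordered by norm. For $n=1$ the mass is $1/2$.
\end{prop}

Put $P_j=P_j(q)=\prod_{i=1}^j(1-q^{-2i})$. At a regular prime, $\mu_\fp(\SO(L_\fp))$ equals
\begin{equation}\label{phi}
\varphi_n=\frac{|\SO_n(\FF_q)|}{q^{n(n-1)/2}}=\frac{P_{\lfloor n/2\rfloor}}{1+\varepsilon q^{-n/2}}.
\end{equation}
Here $\varepsilon=0$ for odd $n$. For even $n$, $\varepsilon=1$ if the reduced space is hyperbolic and $\varepsilon=-1$ otherwise.

\subsection{Decomposable lattices and totally-decomposable genera}

\begin{defn}
A lattice is \emph{decomposable} if it is the orthogonal sum of two nonzero sublattices. A genus is \emph{totally-decomposable} if all its lattices are decomposable.
\end{defn}

\begin{lem}\label{reduce}
If there is a totally-decomposable genus of dimension $n$ over $F$, then there is a square free one. For $F=\QQ$ there is a strongly square free one.
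\begin{proof}
Scale $L$ to be integral. Watson's transformation
\[
L\longmapsto L+(\fp^{-1}L\cap\fp L^\#)
\]
lowers by $2$ the exponent of each Jordan component of scale $\fp^i$ with $i\geq2$, and changes nothing else. Finitely many such steps make $L$ square free. Over $\ZZ$, the partial dual $L\mapsto{}^p(p^{-1}L\cap L^\#)$ then interchanges $r_p$ and $s_p$ and preserves these dimensions at the other primes.

Both operations commute with local isometries, so they map a genus onto a genus. They also commute with orthogonal sums, so they map decomposable lattices to decomposable lattices.
\end{proof}
\end{lem}

By \cite{kn}, the unimodular $\ZZ$-lattices of dimension $\leq13$ are $\sI_j=\ZZ^j$, $\sE_8\perp\sI_j$ and $\sD_{12}^+\perp\sI_j$. We combine this with gluing: if $N^\#/N$ and $K^\#/K$ have opposite bilinear forms, then $N$ is the orthogonal complement of a primitive copy of $K$ in a unimodular lattice.

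\begin{proof}[Proof of Theorem \ref{main}(b)]
For $n\neq12$ take the genus of $\sI_n$. For $n=12$ take that of $\sI_{11}\perp\langle2\rangle$. Each of its lattices is the complement of a vector of norm $2$ in a $13$-dimensional lattice $M\perp\sI_j$, where $j\geq1$ and $M$ has no vector of norm $1$. If that vector lies in $M$, the complement splits off $\sI_j$. Otherwise it lies in $\sI_j$, and the complement splits off $\langle2\rangle$.
\end{proof}

\begin{lem}\label{small}
Let $N$ be an indecomposable square free $\ZZ$-lattice with $2\leq\dim N\leq7$ and $\det N\in\{3,1,2,4,8,\dots\}$. Then $N$ is one of
\[
\sA_2,\quad\sE_6,\quad\sD_4,\quad\sD_6,\quad\sE_7,\quad{}^2\sD_6^\#,\quad{}^2\sE_7^\#.
\]
\begin{proof}
If $\det N=3$, glue with $\langle3\rangle$ or $\sA_2$. Up to summands $\sI_j$, the possible complements are $\sA_2$, $\langle3\rangle$ and $\sE_6$.

Let $\det N=2^b$. Replacing $N$ by ${}^2N^\#$ if necessary, we have $b\leq3$, and $b=0$ is impossible. If the form on $N^\#/N$ is not alternating, glue with $\sA_1^b$. The complement of orthogonal vectors of norm $2$ in $\sI_j$ is diagonal. The complements of one, two and three such vectors in $\sE_8$ are $\sE_7$, $\sD_6$ and $\sD_4\perp\sA_1$. If the form is alternating, then $b=2$ and we glue with $\sD_4$. A primitive copy of $\sD_4$ must lie in $\sE_8$, where its complement is $\sD_4$.
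\end{proof}
\end{lem}

\section{Bounds for the decomposable part of the mass}

From now on $L$ is square free, $n\geq14$ and $1\leq k\leq n/2$. Averages over $\CG(L)$ are taken with the weights $1/(|O(M)|\m(L))$.

\begin{defn}
Let $T_k$ be the average number of indecomposable orthogonal summands of dimension $k$ of a lattice in $\CG(L)$, and put $T=\sum_{k\leq n/2}T_k$.
\end{defn}

A decomposable lattice has an indecomposable summand of dimension $\leq n/2$. Thus $\CG(L)$ contains an indecomposable lattice whenever $T<1$.

\subsection{From the mass to local volumes}
A summand $N$ is again square free. Its \emph{type} consists of its dimension $k$, the square class $\delta$ of the determinant of $FN$, and the numbers $b_\fp=s_\fp(N)$. At a fixed prime we write $b=b_\fp$ and $a=k-b$. Put
\[
\beta_\fp=\sum_{(N,N')}\frac{\mu_\fp(\SO(L_\fp))}{\mu_\fp(\SO(N))\,\mu_\fp(\SO(N'))},
\qquad
\gamma_{n,k}=\frac{\omega_n}{\omega_k\,\omega_{n-k}}.
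\]
The sum runs over the pairs of local isometry classes with $N\perp N'\cong L_\fp$ for which $N$ has the invariants $k,\delta,b$.

\begin{prop}\label{avg}
The average number of summands of a given type is at most
\[
\gamma_{n,k}^{\,g}\,D^{-k(n-k)/2}\prod_\fp\beta_\fp ,
\]
and at most half of this if $k=1$.
\begin{proof}
Fix genera $\CG_1,\CG_2$ whose orthogonal sum is $\CG(L)$. The pairs $(M,N)$ with $M=N\perp N^\perp$, $N\in\CG_1$ and $N^\perp\in\CG_2$ are classified by $\CG_1\times\CG_2$, and the stabilizer of $N$ in $O(M)$ is $O(N)\times O(N^\perp)$. So the average number of such $N$ is
\[
\m(\CG_1)\m(\CG_2)/\m(L).
\]
Insert Proposition \ref{mass} and sum over $(\CG_1,\CG_2)$, using that a genus is determined by its localizations.
\end{proof}
\end{prop}

If we count only summands that satisfy some local condition, we may restrict the sum defining $\beta_\fp$ accordingly.

At a regular prime there is just one pair $(N,N')$. Since $n\geq14$ and $n-k\geq7$, formula \eqref{phi} gives
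\begin{equation}\label{reg}
\beta_\fp=\frac{\varphi_n}{\varphi_k\varphi_{n-k}}\leq\frac{y_q}{\varphi_k},\qquad y_q:=(1+q^{-4})(1+q^{-7}).
\end{equation}
For $k=2$ we have $\varphi_2=1-\chi(\fp)/q$, where $\chi$ is the character of $F(\sqrt{-\delta})/F$.

\subsection{Bounds on the local volumes}

\begin{lem}\label{rho}
Let $U$ be a nondegenerate symmetric bilinear space of dimension $r$ over $\FF_q$, and let $\rho\, q^{a(r-a)}$ be the number of its nondegenerate subspaces of dimension $a$. Put $j=\lfloor\min(a,r-a)/2\rfloor$.
\begin{itemize}
\item[(a)] If $q$, $a$ and $r-a$ are all odd, then $\rho\leq(1+q^{-r/2})/P_j$. Otherwise $\rho\leq1/P_j$. In every case $\rho\leq1+1/q$.
\item[(b)] If $q$ is even and $U$ is not alternating, the alternating subspaces contribute at most $q^{-a}/P_j$ to $\rho$.
\end{itemize}
\begin{proof}
We may assume $0<a<r$. The number of subspaces is the sum of $|O(U)|/(|O(B)||O(C)|)$ over the pairs of classes with $B\perp C\cong U$ and $\dim B=a$.

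For odd $q$ there are two such pairs, and each contributes $\varphi_r/(2\varphi_a\varphi_{r-a})$ to $\rho$. By \eqref{phi} the sum is
\[
P_{\lfloor r/2\rfloor}/(P_{\lfloor a/2\rfloor}P_{\lfloor(r-a)/2\rfloor}),
\]
divided by $1+\varepsilon q^{-r/2}$ if $a$ and $r-a$ are odd.

For even $q$ there is one non-alternating space of each dimension $m\geq1$, with group of order $q^{m(m-1)/2}P_{\lceil m/2\rceil-1}$, cf. \cite{mw}. For even $m$ there is also one alternating space, with group of order $q^{m(m+1)/2}P_{m/2}$. The latter formula settles the case of alternating $U$. The reciprocal group orders in dimension $m$ add up to $q^{-m(m-1)/2}/P_{\lfloor m/2\rfloor}$, and the alternating space accounts for the fraction $q^{-m}$ of this sum. For non-alternating $U$, summing over all $B$ and $C$ gives $\rho\leq1/P_j$ and (b).

The last assertion of (a) follows from $P_j\geq1-q^{-2}-q^{-4}$, since $j\geq1$ forces $r\geq6$ when $a$ and $r-a$ are odd.
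\end{proof}
\end{lem}

At a nondegenerate subspace $W$, the tangent space of the Grassmannian of $V_\fp$ is the quadratic space $\operatorname{Hom}(W,W^\perp)$. The canonical measures on these spaces define a measure $\nu$ on the set of such $W$. Let $\sigma$ be the standard measure on the Grassmannian of $L_\fp$, which gives each residue class the volume $q^{-k(n-k)}$. Let $X$ be the set of subspaces spanned by the summands of $L_\fp$ with invariants $k,\delta,b$.

\begin{lem}\label{local}
Let $\rho$ and $\rho'$ be the numbers of Lemma \ref{rho} for $(M_0/\pi M_0,a)$ and $(M_1/\pi M_1,b)$. Then
\[
\beta_\fp\leq2\nu(X)=2q^{(bn-ks)/2}\sigma(X)\leq2\rho\rho'q^{-e},\qquad e:=\frac{a(s-b)+b(r-a)}2 .
\]
\begin{proof}
Let $L_\fp=N\perp N'$, $W=F_\fp N$ and $H=\SO(W)\times\SO(W^\perp)$. The term of $\beta_\fp$ belonging to $(N,N')$ is the volume of the image of $\SO(L_\fp)$ in $\SO(V_\fp)/H$. The map from this quotient to the Grassmannian is two-to-one onto its image. It preserves measure locally, because
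\[
\Lambda^2V_\fp=\Lambda^2W\perp\Lambda^2W^\perp\perp(W\otimes W^\perp).
\]
Different pairs $(N,N')$ give disjoint subsets of $X$. This proves the first inequality.

The determinant of $\operatorname{Hom}(N,N')$ has valuation $k(s-b)-b(n-k)=ks-bn$, which gives the equality.

The radical of $L_\fp/\pi L_\fp$ is $R=\pi L_\fp^\#/\pi L_\fp$. With the form $\pi^{-1}(\,,\,)$ it is isometric to $M_1/\pi M_1$. The reduction of $N$ meets $R$ in a nondegenerate subspace of dimension $b$, and its image in $M_0/\pi M_0$ is nondegenerate of dimension $a$. Once these two subspaces are given, there are at most $q^{a(s-b)}$ possible reductions. Hence $\sigma(X)\leq\rho\rho'q^{-b(r-a)}$. Finally, $bn-ks=b(r-a)-a(s-b)$.
\end{proof}
\end{lem}

The last bound is symmetric in $(a,r)$ and $(b,s)$, so in estimating it we may assume $s\leq n/2$. As a function of $b$, where $0\leq b\leq\min(k,s)$, the exponent is
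\begin{equation}\label{exp}
e(b)=\tfrac12(k-2b)(s-2b)+b\left(\tfrac n2-b\right).
\end{equation}

\begin{lem}\label{expo}
We have $e(0)=ks/2$. If $s=1$, then $e(1)=(n-k)/2$. If $k,s\geq2$, then $e(1)\geq6$, $e(2)\geq7$ and $e(b)\geq2b+\frac92$ for $b\geq3$.
\begin{proof}
For $b\leq1$ this is clear from \eqref{exp}. In general $e(b)$ is affine in each of $k,s\in[b,n/2]$. Its values at the corners are
\[
\tfrac12b(n-b),\qquad \tfrac14bn,\qquad \tfrac12\left((\tfrac n2-b)^2+b^2\right).
\]
These satisfy the stated bounds because $n/2\geq\max(7,b)$.
\end{proof}
\end{lem}

Here and below, decimal entries in tables are upper bounds.

\begin{lem}\label{gamma}
For $k\leq7$, the number $\gamma_{n,k}$ decreases with $n\geq 14$, and we have
\[
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\\hline
\gamma_{14,k}&8.39&15.81&20.16&21.17&20.51&19.64&19.28\\
\gamma_{15,k}/\gamma_{14,k}&.682&.484&.358&.358&.358&.358&.358\\
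\gamma_{16,k}/\gamma_{14,k}&.449&.217&.114&.114&.114&.114&.114
\end{array}
\]
Moreover $\gamma_{17,1}\leq2.40$. The sum $\sum_{8\leq k\leq n/2}\gamma_{n,k}$ is at most $.394$ for $n=16$ and at most $.032$ for $n\geq17$.
\begin{proof}
We have $\gamma_{n+1,k}=\gamma_{n,k}A_{n+1}/A_{n+1-k}$ and $A_{j+2}=2\pi A_j/j$, and $A_j$ decreases for $j\geq7$. The statements for $n\leq17$ follow by evaluation. For $n\geq17$ and $8\leq k\leq(n+1)/2$, the quotient $A_{n+1}/A_{n+1-k}$ is at most $A_{18}/A_{10}<.06$. Since $\gamma_{n,k}=\gamma_{n,n-k}$, the sum is multiplied by less than $.12$ when $n$ increases by one.
\end{proof}
\end{lem}

\section{Lattices over the rational integers}

In this section $L$ is a strongly square free $\ZZ$-lattice of determinant $d=\prod p^{s_p}$. In particular $r_p\geq7$ for all $p$.

\subsection{Summands of dimension one}
For $s\geq1$ put $s^*=\min(s,7)$ and
\[
x_2(s)=2^{-s^*/2}+2^{-(14-s^*)/2},\qquad x_p(s)=p^{-s^*/2}+p^{-(14-s^*)/2}+2p^{-13/2}\quad(p\neq2).
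\]
These numbers are less than $1$ and do not increase with $s$. Define
\[
S(d)=2.15\prod_{p\mid d}x_p(s_p).
\]

\begin{lem}\label{one}
If $L$ is odd, then $T_1\leq S(d)\,\gamma_{n,1}/\gamma_{14,1}$. If $L$ is even, the same holds with $.22$ in place of $S(d)$.
\begin{proof}
Let $b=0$, so that $\delta$ is represented by a unit at $p$. Lemma \ref{local} gives
\[
\beta_p\leq\frac{2p^{-s/2}}{1-1/p}\operatorname{Prob}\left((x,x)\in\delta\,\ZZ_p^{\times2}\right)
\]
for Haar-random $x\in L_p$. For $b=1$ the same formula applies to ${}^pL_p^\#$, with $r$ and $s$ interchanged.

For odd $p$, a nondegenerate form in $r$ variables takes a given nonzero value at most $p^{r-1}+p^{(r-1)/2}$ times over $\FF_p$. So the bounds for $b=0$ and $b=1$ add up to at most $x_p(s)$ if $p\mid d$, and $\beta_p\leq1+p^{-13/2}$ otherwise. The product of the latter factors is less than $1.001$.

Let $p=2$ and $b=0$. Then $M_0$ must be odd, hence diagonalizable, and
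\[
2\beta_2\leq2^{-s/2}\sum_{t\bmod8}|G(t)|,
\]
where $G(t)$ is the mean of $\exp(2\pi it(x,x)/8)$. Computing one variable at a time, we find
\[
G(4)=0,\qquad |G(\pm2)|\leq2^{-r/2},\qquad |G(t)|\leq2^{-r}\ \text{ for odd }t.
\]
If $M_1$ is odd too, then $G(\pm2)=0$ and $|G(t)|\leq2^{-r-s/2}$ for odd $t$. Summing over $b$, the bounds for $2\beta_2$ become
\[
\begin{array}{ll}
2^{-s/2}+2^{-r/2}+2^{3-n}&\text{if $M_0$ and $M_1$ are odd},\\
2^{-s/2}(1+2^{1-r/2}+2^{2-r})&\text{if only $M_0$ is odd},\\
2^{-r/2}(1+2^{1-s/2}+2^{2-s})&\text{if only $M_1$ is odd}.
\end{array}
\]
An even component has even dimension, so $r\geq8$ in the last two cases. The first two expressions are at most $1.02\,x_2(s)$, or $1.02$ if $s=0$. The third is at most $2^{-4}+2^{-6}+2^{-11/2}<.101$. Proposition \ref{avg} now gives the assertion, since $\gamma_{14,1}/4<2.1$.
\end{proof}
\end{lem}

\subsection{Summands of higher dimension}
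Over $\ZZ$, the type of a summand is given by $k$ and its determinant $\Delta=\prod p^{b_p}$. For $k\geq2$ and $p\mid d$ put
\[
w_p(b)=c_p\,p^{-e(b)},\qquad
c_p=\begin{cases}2(1+1/p),&p\neq2,\\ 3/2,&p=2,\ 2\leq b\leq s-2,\\ 1,&\text{otherwise}.\end{cases}
\]
In the single case $k=2$, $b=1$, we multiply this value of $w_p(b)$ by $\sqrt p$.

\begin{lem}\label{higher}
For $k\geq2$, the average number of summands of type $(k,\Delta)$ is at most $C_k\gamma_{n,k}\prod_{p\mid d}w_p(b_p)$. Here $C_k$, and an upper bound $K_k$ for $C_k\gamma_{14,k}$, are given by
\[
\begin{array}{c|ccccccc}
k&2&3&4&5&6&7&\geq8\\\hline
C_k&3.35&3.35&4.40&3.62&3.865&3.68&3.76\\
K_k&53&68&94&75&76&71&
\end{array}
\]
If $L$ is odd and only even summands are counted, the bound may be multiplied by $2^{-(k-b_2)}$.
\begin{proof}
For odd $p$ let $z_p=y_p/P_{\lfloor k/2\rfloor}(p)$, multiplied by $1+p^{-k/2}$ if $k$ is even and $k\geq4$. The $C_k$ are upper bounds for
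\[
\frac2{P_{\lfloor k/2\rfloor}(2)}\prod_{p\neq2}z_p .
\]
To evaluate this, use $\prod_{p\neq2}y_p<1.0151$ and the bounds $1.2338$, $1.0518$, $1.0147$, $1.0015$ for $(1-2^{-j})\zeta(j)$ at $j=2,3,4,6$.

Lemma \ref{rho} gives $\rho\leq1/P_{\lfloor k/2\rfloor}(2)$ and $\rho'\leq c_2$ at $p=2$. At odd $p\mid d$ it gives $\rho\leq z_p$ and $2\rho'\leq c_p$. For $k\geq3$, the regular primes satisfy $\beta_p\leq z_p$ by \eqref{reg}, and the claim follows from Proposition \ref{avg} and Lemma \ref{local}.

Let $k=2$, and let $\Delta_0$ be the product of the primes with $b_p=1$. Regard $\chi$ as a character modulo $4\Delta_0$. It vanishes on even numbers and its partial sums are at most $\Delta_0$. Partial summation gives
\[
L(1,\chi)\leq\sum_{i=1}^{\Delta_0}\frac1{2i-1}\leq\sqrt{\Delta_0}.
\]
This accounts for the factors $\sqrt p$. Removing the Euler factor at an odd $p\mid d$ with $b\in\{0,2\}$ costs at most $1+1/p$. At such a prime $\rho\rho'\leq1/P_1$, so this cost is covered by $c_p$.

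The last statement is Lemma \ref{rho}(b).
\end{proof}
\end{lem}

For the rest of this subsection we evaluate $w_p$ at $n=14$, with $s^*$ in place of $s$. Let $2\leq k\leq7$. By Lemma \ref{small}, an indecomposable summand of dimension $k$ is of one of two kinds:
\begin{itemize}
\item it is one of the seven lattices listed there, and we call its type \emph{special};
\item $\Delta$ has an odd prime factor and $\Delta\neq3$, and we call its type \emph{general}.
\end{itemize}
Define
\[
R(d)=\sum_{(k,\Delta)\text{ special or general}}K_k\prod_{p\mid d}w_p(b_p).
\]
Let $R'(d)$ be the same sum with the terms of $\sA_2,\sE_6,\sD_4,\sD_6,\sE_7$ divided by $4,64,4,16,64$ respectively. For $n=14$, the sum $T_2+\dots+T_7$ is at most $R(d)$, and at most $R'(d)$ if $L$ is odd.

\begin{lem}\label{table}
The following bounds hold, where $p\geq5$ denotes a prime.
\[
\begin{array}{c|ccc}
d&S&R&R'\\\hline
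2&1.55&6.28&.10\\
3&1.25&2.85&.13\\
4&1.11&1.50&.06\\
5&.962&1.15&1.15\\
6&.90&1.49&.69\\
7&.82&.30&.30\\
8&.81&.44&.04\\
9&.73&.75&.23
\end{array}
\qquad
\begin{array}{l|ccc}
d&S&R&R'\\\hline
2^i,\ i\geq4&.61&.30&.06\\
3^j,\ j\geq3&.43&.60&.32\\
2^i\cdot3,\ i\geq2&.65&.50&.28\\
2^i3^j,\ i\geq1,\ j\geq2&.52&.40&.23\\
p^s\geq11&.65&.10&.10\\
2p^s&.70&.30&.25\\
\text{all other }d>1&.56&.61&.40
\end{array}
\]
\begin{proof}
The values of $S$ follow from its definition. Before multiplication by the factors $w_p(0)$ of the other primes of $d$, the special terms are as follows. Here $s=s_3$ in the first two rows and $s=s_2$ in the others.
\[
\begin{array}{c|cccc}
&s=1&s=2&s=3&s\geq4\\\hline
\sA_2&.336&.336&.336&.336\\
\sE_6&2.51&.279&.031&.031\\
\sD_4&0&.092&.092&.138\\
\sD_6&0&.297&.149&.112\\
\sE_7&6.28&1.11&.197&.035\\
{}^2\sD_6^\#\text{ and }{}^2\sE_7^\#&0&0&0&.015
\end{array}
\]
Put $u_p=w_p(0)$ and $v_p=\sum_{b\geq1}w_p(b)$. From \eqref{exp} and Lemma \ref{expo} we obtain
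\[
\begin{array}{c|l|cccccc}
&&k=2&3&4&5&6&7\\\hline
\mathrm{a}&v_2,\ s=1&.023&.023&.032&.045&.063&.089\\
\mathrm{b}&v_2,\ s\geq2&.034&.024&.024&.024&.024&.024\\
\mathrm{c}&K_kv_3,\ s=1&.336&.431&1.04&1.43&2.51&4.05\\
\mathrm{d}&K_kw_3(1),\ s\geq2&.336&.249&.344&.275&.279&.260\\
\mathrm{e}&K_k(v_3-w_3(1))&.065&.018&.008&.013&.034&.089\\
\mathrm{f}&K_kv_p,\ p\geq5&.020&.024&.073&.129&.292&.610\\
\mathrm{g}&u_p,\ p\geq5&.48&.215&.096&.043&.020&.0086\\
\mathrm{h}&u_p+v_p,\ \text{any }p&.896&.520&.308&.221&.188&.177
\end{array}
\]
A dot between two rows denotes their scalar product.

\emph{Suppose $d=2^i3^j$.} There are no general terms if $j=0$ or $d=3$. In the other cases their sum is bounded as follows:
\[
\begin{array}{ll}
d=6:&\mathrm a\cdot\mathrm c<.635,\\
d=9:&\frac83\sum_kK_k3^{k-14}<.134,\\
i=0,\ j\geq3:&\text{the sum of row e, which is }.227,\\
i\geq2,\ j=1:&\mathrm b\cdot\mathrm c<.239,\\
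i\geq1,\ j\geq2:&\max(\mathrm a,\mathrm b)\cdot\mathrm d+\mathrm h\cdot\mathrm e<.178.
\end{array}
\]
Add the special terms, multiplied by $u_2=2^{-ks_2^*/2}$ or $u_3=\frac83\,3^{-ks_3^*/2}$ when the other prime divides $d$. This gives the stated values.

\emph{Suppose $d=p^s$ with $p\geq5$.} Then $R=R'=\sum_kK_kv_p$. This is less than $1.15$ for $d=5$, less than $.30$ for $d=7$, less than $.06$ for $p\geq11$, and less than $.10$ for $s\geq2$.

\emph{Suppose $d=d'p^s$,} where $p\geq5$ is the largest prime factor of $d$, $p\nmid d'$ and $d'>1$. We use induction on $d$. All entries of row h are less than $1$, so the terms with $p\mid\Delta$ contribute at most $\mathrm f\cdot\mathrm h<.245$. The other terms are those of $d'$, multiplied by $u_p$. We bound their contribution to the pair $(R,R')$.
\begin{itemize}
\item For $d'=2$ and $d'=3$, row g gives $(.055,.001)$ and $(.22,.05)$.
\item For $d'=4,5,6$, row g gives $(.11,.11)$.
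\item For $d'\geq7$ and $p=5$, the number $d'$ has the form $2^i3^j$, and we get $.48\cdot(.75,.32)$.
\item For $d'\geq7$ and $p\geq7$, we have $u_p<.33$ and get $.33\cdot(.75,.40)$.
\end{itemize}
Adding $.245$ gives the last two rows of the table.
\end{proof}
\end{lem}

\subsection{Completing the estimate}

\begin{thm}\label{rational}
Let $L$ be a strongly square free $\ZZ$-lattice of dimension $n\geq14$ and determinant $d$. Then $T<1$, except possibly if
\[
n=14,\ d\leq7,\qquad\text{or}\qquad n=15,\ d\leq2,\qquad\text{or}\qquad n=16,\ d=1.
\]
\begin{proof}
For $n=14$ and $d\geq8$, Lemma \ref{table} gives $S+R'<1$ and $.22+R<1$. These inequalities settle odd and even $L$ respectively.

Let $n>14$ and $2\leq k\leq7$. If $s\leq7$, then $e(b)$ exceeds its value at $n=14$ by $b(n-14)/2$. If $s\geq8$, then
\[
e(b)\geq ks/2-bk+b^2,
\]
which exceeds the value at $n=14$, $s=7$ by at least $k/2$. This also compensates for a possible change of $c_2$. So $w_p$ never exceeds the value used in Lemma \ref{table}. We also note that $\Delta\geq3$ for $k=2$, and $\Delta\geq2$ for $3\leq k\leq7$.

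For $n=15$, Lemma \ref{gamma} now gives $T\leq.682\,S+.28\,R'$ for odd $L$ and $T\leq.16+.28\,R$ for even $L$. Both are less than $1$ for $d\geq3$.

For $n\geq16$ we must add the terms with $k\geq8$. For these, Lemma \ref{expo} gives $\sum_bw_p(b)\leq1/8$ at every $p\mid d$. If $d>1$, they therefore contribute at most $3.76\cdot.394/8<.186$. For $d\geq8$ it follows that $T<.449+.186$. For $2\leq d\leq7$ we obtain
\[
T\leq\begin{cases}.449\cdot1.55+.073\cdot1.15+.186<1,&L\text{ odd},\\ .449\cdot.22+.073\cdot6.28+.186<1,&L\text{ even}.\end{cases}
\]
Finally, for $d=1$ and $n\geq17$ we have $T\leq.62+3.76\cdot.032<1$.
\end{proof}
\end{thm}

\section{Lattices over totally real fields}

For $F\neq\QQ$ the power of $D$ in Proposition \ref{avg} allows much coarser estimates.

\begin{thm}\label{fields}
Let $F\neq\QQ$ and let $L$ be square free of dimension $n\geq14$. Then $T<1/6$.
\begin{proof}
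We have $D\geq5^{g/2}$. This is clear for $g=2$ and follows from Minkowski's bound for $g\geq3$. Each ideal class contains an ideal of norm at most $\sqrt D\,g!/g^g$, so the class number satisfies
\[
h\leq D\,(g!/g^g)^2\zeta_F(2)\leq D.
\]
The class $\delta$ is totally positive, and the $b_\fp$ determine its valuations modulo $2$. For given $(b_\fp)$ there are thus at most $2^{g-1}h\leq2^{g-1}D$ possible $\delta$. We bound $\beta_\fp$ independently of $\delta$ and sum over $b$ at each prime. By symmetry we may assume $s\leq n/2$ when doing so.

Let $k=1$. By Lemmas \ref{rho} and \ref{local}, a dyadic prime contributes at most $2$. An odd non-regular prime contributes at most
\[
2(1+1/q)(q^{-1/2}+q^{-7/2}).
\]
This is less than $1.6$ for $q=3$, less than $1.09$ for $q=5$, and less than $1$ for $q\geq7$. The regular primes together contribute at most $1.016^g$ by \eqref{reg}. There are at most $g$ primes above each rational prime, so
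\[
T_1\leq\tfrac12\cdot2^{g-1}D\cdot(8.39\cdot3.55)^gD^{-13/2}\leq\tfrac14(.72)^g<.13.
\]

Let $k\geq3$. The regular primes contribute at most $(\prod_{p\neq2}z_p)^g\leq1.55^g$, with $z_p$ as in the proof of Lemma \ref{higher}.

For $k=2$ we also need a bound for $L(1,\chi)$. Let $f$ be the norm of the conductor of $\chi$, so that $f\leq4^g\prod_{b_\fp=1}q$. The completed function
\[
\Lambda(z)=(Df)^{z/2}\left(\pi^{-(z+1)/2}\,\Gamma(\tfrac{z+1}2)\right)^gL(z,\chi)
\]
is entire of order one, is invariant under $z\mapsto1-z$, and has all its zeros in $0<\operatorname{Re}z<1$. By its Hadamard product it increases on $[1,\infty)$. The inequality $\Lambda(1)\leq\Lambda(2)$ yields
\[
L(1,\chi)\leq\sqrt D\,\zeta(2)^g\prod_{b_\fp=1}\sqrt q.
\]

So for every $k\geq2$ the regular primes contribute at most $1.7^g\sqrt D$, provided that we charge each non-regular prime a factor $1+1/q$, and a further factor $\sqrt q$ if $k=2$ and $b=1$. With these charges, Lemma \ref{expo} shows that a prime with $s\geq1$ contributes at most $2.4(1+1/q)^3/q$. This is less than $4.5$ for even $q$, less than $1.9$ for $q=3$, and less than $1$ for $q\geq5$. A dyadic prime with $s=0$ contributes at most $2(1+1/q)^2\leq4.5$.

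Since $\gamma_{n,k}\leq22$ and $k(n-k)\geq24+5(k-2)$, we obtain
\[
T_k\leq(30\gamma_{n,k})^gD^{(3-k(n-k))/2}\leq\left(.15\cdot5^{-5(k-2)/4}\right)^g.
\]
The sum over $k\geq2$ is less than $.03$.
\end{proof}
\end{thm}

\section{Indecomposable lattices of small determinant}

By Lemma \ref{reduce} and Theorems \ref{rational} and \ref{fields}, the following proposition completes the proof of Theorem \ref{main}(a).

\begin{prop}
Every square free genus over $\ZZ$ with $(n,d)$ among the exceptions of Theorem \ref{rational} contains an indecomposable lattice.
\end{prop}

Each lattice in the table below is generated by a root lattice $R$ and the listed glue vectors. As in \cite{cs}, Chapter 4, an entry stands for a shortest vector in a class of the dual lattice:
\begin{itemize}
\item for $\sA_m$, the class $i$ has norm $i(m+1-i)/(m+1)$;
\item for $\sD_m$, the vector class $v$ has norm $1$ and the spinor class $s$ has norm $m/4$;
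\item for $\sE_7$, the class $1$ has norm $3/2$.
\end{itemize}
If $R$ has dimension $n-1$, then $y$ is a vector of norm $h$ orthogonal to $R$. The last column gives the parity of the lattice, and for $d=4$ the parities of $M_0$ and $M_1$.

\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|l|l|c|l}
\text{No.}&n&d&R&\text{glue vectors}&h&\text{parity}\\\hline
1&14&1&\sE_7\sE_7&(1,1)&&\text{odd}\\
2&14&2&\sA_{13}&(4)+y&1/7&\text{odd}\\
3&14&3&\sD_{13}&(s)+y&3/4&\text{even}\\
4&14&3&\sA_{10}\sA_3&(3,1)+y&3/44&\text{odd}\\
5&14&3&\sD_8\sD_5&(s,v),\ (v,s)+y&3/4&\text{odd}\\
6&14&4&\sD_{14}&&&\text{even, odd}\\
7&14&4&\sE_7\sD_6\sA_1&(1,v,1)&&\text{odd, even}\\
8&14&4&\sD_8\sD_4\sA_1\sA_1&(s,v,0,0),\ (v,s,1,1)&&\text{odd, odd}\\
9&14&5&\sA_{12}\sA_1&(3,1)+y&5/26&\text{odd}\\
10&14&5&\sA_7\sD_6&(4,v),\ (1,s)+y&5/8&\text{odd}\\
11&14&6&\sA_8\sA_5&(2,2)+y&1/9&\text{odd}\\
12&14&6&\sA_7\sD_5\sA_1&(4,v,0),\ (1,s,1)+y&3/8&\text{odd}\\
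13&14&7&\sA_{13}&(7)+y&1/2&\text{even}\\
14&14&7&\sD_{13}&(s)+y&7/4&\text{odd}\\
15&14&7&\sD_8\sA_3\sA_2&(s,2,0),\ (v,1,1)+y&7/12&\text{odd}\\
16&15&1&\sA_{15}&(4)&&\text{odd}\\
17&15&2&\sD_8\sD_6\sA_1&(s,v,0),\ (v,s,1)&&\text{odd}\\
18&15&2&\sD_{14}&(s)+y&1/2&\text{even}\\
19&16&1&\sD_8\sD_8&(s,v),\ (v,s)&&\text{odd}\\
20&16&1&\sD_{16}&(s)&&\text{even}
\end{array}
\]

\begin{proof}
\emph{The lattices are indecomposable.} The glue vectors have integral norms and inner products. The determinant is $\det(L\cap\QQ R)$, multiplied by $h$ if $y$ occurs. There is no vector of norm $1$: the $y$-coordinate $j$ of such a vector would satisfy $j^2h\leq1$, and the norms listed above rule out these few cosets. Hence every vector of norm $2$ or $3$ lies in a single indecomposable summand.

If all glue vectors have norm $3$, then they and the roots form a generating set that is connected under non-orthogonality, so $L$ is indecomposable. In the remaining cases, No.~3, 13, 14, 18 and 20, the root lattice $R$ is irreducible and lies in one summand. This settles No.~20. In the other four cases the only possible decomposition is $R\perp(L\cap\QQ y)$, and the glue vector does not lie in this sum.

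\emph{The list is complete.} By \cite{cs}, Chapter 15, a square free genus of dimension $n$ and determinant $d$ is determined by the $p$-parts of its discriminant form for odd $p$, together with the parities of $M_0$ and $M_1$ at $2$. Indeed, the remaining $2$-adic invariants are then fixed by $d$ and the oddity formula, up to sign walking and oddity fusion. For $d=3,5,6,7$ there are two possible $p$-parts.

An even unimodular $\ZZ_2$-lattice has dimension $2m$ and determinant congruent to $(-1)^m$ modulo $4$. For $n=14$ this excludes even lattices with $d=1,2,5,6$, and for $d=4$ it excludes two even components. It also excludes even lattices with $(n,d)=(15,1)$. For $n=14$ and $d=3,7$, the oddity formula allows an even lattice for only one of the two $p$-parts. So for each $(n,d)$ the number of genera is at most the number of rows.

It remains to check that the rows give square free lattices in distinct genera. In No.~6, 7 and 8 the dual lattice is contained in $\frac12R$, so these lattices are square free. Here $M_1$ is even exactly when $L^\#$ has only integral norms. The nonzero classes of $L^\#/L$ in No.~7 are $(0,v,0)$, $(1,s,0)$ and their sum, all of integral norm. In No.~8 the dual vector $(s,0,1,0)$ has norm $5/2$, and in No.~6 the dual vector $(s)$ has norm $7/2$.

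The other rows with equal $n$, $d$ and parity are separated by their $p$-parts. The vector $y/h$ lies in $L^\#$ and has norm $1/h$. This gives the inequivalent values
\begin{itemize}
\item $44/3$ and $4/3$ in No.~4 and 5,
\item $26/5$ and $8/5$ in No.~9 and 10,
\item $4/7$ and $12/7$ in No.~14 and 15.
\end{itemize}
In No.~12 it gives $8/3$, whereas in No.~11 the dual vector $(1,0)+2y$ has norm $4/3$.
\end{proof}

\end{document}
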